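\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\var}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\oOmega}{\overline\Omega}
\newcommand{\gi}{g^{\mu\bar\nu}}
\begin{document}
\parskip=6pt
\title{\bf The noncommutative Dirichlet problem\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for hermitian Yang--Mills metrics on holomorphic Hilbert bundles, with coefficients in any unital $C^*$--algebra, over domains in hermitian manifolds of any dimension. For continuous data the problem is solvable precisely when the scalar one is. Solutions inherit the H\"older regularity of the data, and measurable data can be prescribed under a Szeg\H o type condition. The proofs rest on a gradient estimate in the operator norm that is independent of the rank and of optimal order.
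\end{abstract}

\section{Introduction}

In [L2] Lempert develops a potential theory in which hermitian metrics on Hilbert bundles take the place of functions, and flat metrics the place of harmonic functions. His main theorem extends any continuous metric from the unit circle to a flat metric over the disc, without leaving the $C^*$--algebra that contains the data. Over a base of higher dimension flatness is an overdetermined condition; already on a line bundle it means pluriharmonicity. The determined equation asks that the mean curvature vanish. We will show that the Dirichlet problem for this equation, in any rank and any dimension, can be solved in the same generality as the scalar problem.

Let $X$ be a connected $n$ dimensional complex manifold with a smooth hermitian metric $g$, not necessarily K\"ahler. Harmonicity of functions will refer to $\Delta=\sum\gi\partial_\mu\partial_{\bar\nu}$. Throughout, $\Omega\subset X$ is a relatively compact connected open set whose complement is not polar (this is automatic unless $X$ is compact and $\Omega$ is dense). A point $\zeta\in\partial\Omega$ is regular if the Perron solution of every scalar Dirichlet problem with continuous data attains the prescribed value at $\zeta$. By [He] this is decided by Wiener's classical criterion, in any chart.

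Let $V\ne0$ be a complex Hilbert space and $\cA\subset\End V$ a $C^*$--subalgebra containing $\Id$. Its invertible elements form $\cA^\times$, its positive invertible elements $\cA^+$. We fix a holomorphic bundle $E\to X$ with fiber $V$ whose transition functions take values in $\cA^\times$; when $\cA=\End V$ this is an arbitrary holomorphic Hilbert bundle. A {\sl form} on $E$ is a family of hermitian forms on the fibers, given in the local trivializations by $\langle Pv,v'\rangle$ with an $\cA$ valued $P=P^*$. It is a {\sl metric} if $P$ takes values in $\cA^+$. Continuity and smoothness are meant in the operator norm unless we say otherwise.

If we contract the curvature $\bar\partial(P^{-1}\partial P)$ of a $C^2$ metric $h$ with $g$ and multiply by $P$, we obtain the form
\begin{equation}\label{N}
\cN(h)=\cN(P)=P\sum\gi\partial_{\bar\nu}(P^{-1}P_\mu)=\sum\gi\big(P_{\mu\bar\nu}-P_{\bar\nu}P^{-1}P_\mu\big),
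\end{equation}
subscripts on $P$ denoting partial derivatives. We say that $h$ is hermitian Yang--Mills, or HYM, if $\cN(h)=0$. When $n=1$ this is flatness. Metrics will be compared by the fiberwise Thompson distance
\[
\delta(h,k)=\inf\{t\ge0\colon e^{-t}k\le h\le e^tk\}.
\]
We fix a smooth metric $k_0$ on $E$, and call a metric $h$ over a subset of $\oOmega$ bounded if $\delta(h,k_0)$ is bounded.

\begin{thm}\label{main}
Let $f$ be a continuous metric on $E|\partial\Omega$. There is a unique bounded HYM metric $h$ on $E|\Omega$ that converges in norm to $f(\zeta)$ at each regular point $\zeta\in\partial\Omega$. Every such $f$ has a continuous extension to $\oOmega$ that is HYM on $\Omega$ if and only if all points of $\partial\Omega$ are regular.

If $n=1$ and $E$ is trivial, then on the universal cover of $\Omega$ the solution can be written $H^*H$, with $H$ holomorphic and $\cA^\times$ valued. Deck transformations multiply $H$ on the left by constant unitary elements of $\cA$.
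\end{thm}

\begin{thm}\label{holder}
If $\partial\Omega$ is smooth and $f$ is of class $C^\gamma$, with $\gamma>0$ not an integer, then the solution $h$ is of class $C^\gamma$ on $\oOmega$.
\end{thm}

The case of the disc is due to Lempert [L2, Theorems 1.1, 3.7]. Wu [W] extended it to trivial Hilbert bundles over compact bordered Riemann surfaces, with $\cA=\End V$. When $n>1$, the earlier results known to us all assume $\dim V<\infty$. Donaldson solved the problem on K\"ahler manifolds with smooth boundary, X.~Zhang on hermitian manifolds, and Coifman and Semmes on regular domains in $\bC^n$. The last two authors, and S\l odkowski before them, also treat norms that are not hermitian. See [Dn,Z,CS,Sl]. Closed manifolds, over which stability intervenes, are outside our scope; examples of infinite rank over closed curves are constructed in [LM].

Next we drop continuity. Let $Z_t$ be the diffusion generated by $\Delta$, started at $x\in\Omega$, and $\tau$ the time when it leaves $\Omega$. The distribution of $Z_\tau$ is harmonic measure. Its null sets and its space $L^1(\partial\Omega)$ do not depend on $x$, and $\cH\varphi(x)=\bE_x\varphi(Z_\tau)$ is the harmonic extension of $\varphi\in L^1(\partial\Omega)$. We say that a metric $h$ over $\Omega$ {\sl has boundary values} $f$ if, for each $x$ and almost every path, $\delta(h,k_0)(Z_t)$ stays bounded and $h(Z_t)\to f(Z_\tau)$ in the strong operator topology as $t\nearrow\tau$. The limit is taken in any trivialization about $Z_\tau$.

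\begin{thm}\label{meas}
Suppose $V$ is separable and $\cA$ is weakly closed. For a weakly Borel metric $f$ on $E|\partial\Omega$ the following are equivalent:

(i) $\delta(f,k_0)\in L^1(\partial\Omega)$;

(ii) there is an HYM metric $h$ on $E|\Omega$ with boundary values $f$, such that $\delta(h,k_0)\le\cH\psi$ for some $\psi\in L^1(\partial\Omega)$.

\noindent The metric in (ii) is unique. If $\partial\Omega$ is smooth, $h$ also has strong nontangential limit $f$ almost everywhere. If $f$ is bounded, then so is $h$, and $h$ converges strongly to $f(\zeta)$ at each regular point $\zeta$ where $f$ is strongly continuous.
\end{thm}

On a trivial bundle, with $f$ given by $F$, condition (i) says that $\log\|F\|$ and $\log\|F^{-1}\|$ are integrable. Over the disc this is the setting of the factorization theorems of Wiener--Masani, Devinatz and Douglas [WM,De,Do]. Without any integrability assumption we still obtain a necessary and sufficient condition for existence, Theorem \ref{order}, though not uniqueness. In the last sentence of Theorem \ref{meas} the strong topology cannot be replaced by the weak one, see Theorem \ref{weak}.

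In finite rank the a priori estimates come from traces and compactness. In [L2,W] they come from the local factorization $P=H^*H$. Neither source is available to us, and Harnack's inequality fails in infinite rank by [L2, Theorem 5.1]. What we use instead is

\begin{thm}\label{grad}
Suppose $P$ is HYM on a coordinate ball with center $a$ and radius $r\le1$, and $\Id\le P\le M\Id$ there. Then
\[
\big\|P^{-1/2}P_\mu P^{-1/2}\big\|(a)\le\frac Cr\,\big(M^{1/2}-M^{-1/2}\big),
\]
where $C$ depends only on $n$ and on bounds for $g$, $g^{-1}$ and the first derivatives of $g$. Up to the value of $C$, the bound is optimal for every $M>1$, already in rank two.
\end{thm}

Interior estimates in finite rank go back to Bando and Siu [BS], see also [JW, Appendix C]. Our proof follows Bernstein's method, which is applied to traces in [LZZ]; the point here is that it can be carried out with operator inequalities. The plan of combining the continuity method with a maximum principle for the linearized equation is that of [W]. The auxiliary equation $\cN(h)=\Theta\le0$ and a comparison principle for it are studied, in finite rank and on closed manifolds, in [WYY].

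\section{Curvature and the maximum principle}

We first list what we take from the scalar theory, see [Dy,GT,He]. The function $w(x)=\bE_x\tau$ is bounded and $\Delta w=-1$. We have $w(y)\to0$ and $\cH\varphi(y)\to\varphi(\zeta)$ in each of the following modes of approach $y\to\zeta$.

(I) $\varphi\in L^1(\partial\Omega)$, and $y=Z_t\to Z_\tau=\zeta$, along almost every path.

(II) $\varphi\in L^1(\partial\Omega)$, $\partial\Omega$ is smooth, and $y\to\zeta$ nontangentially, for almost every $\zeta$.

(III) $\varphi$ is bounded and continuous at the regular point $\zeta$, and $y\to\zeta$ in any way.

\noindent Almost all boundary points are regular. Hence a bounded subharmonic function whose limits at the regular points are $\le a$ is itself $\le a$. We exhaust $\Omega$ by smoothly bounded domains $\Omega_1\Subset\Omega_2\Subset\cdots$, and write $\tau_j,\cH_j,w_j$ for the objects associated with $\Omega_j$. Then $\cH_jw=w-w_j\to0$ locally uniformly.

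For nonintegral $\gamma$, a map $Y$ into a Banach space is $C^\gamma$ if and only if its compositions with the linear functionals of norm one form a bounded set in $C^\gamma$, and the supremum of their norms is equivalent to $\|Y\|_\gamma$; cf.\ [L2, Proposition 2.1]. Therefore interpolation inequalities and linear elliptic estimates carry over to $\cA$ valued functions, with constants independent of $\cA$. In particular, if $\partial\Omega$ is smooth, $\|Y\|_\gamma$ is controlled by the $C^\gamma$ norm of $Y|\partial\Omega$ together with $\sup\|\Delta Y\|$ (when $\gamma<2$) or $\|\Delta Y\|_{\gamma-2}$ (when $\gamma>2$). The local versions of these estimates also hold. Linear Dirichlet problems for $\Delta-\lambda$, $\lambda\ge0$, are solved within $\cA$ by integrating against the Green and Poisson kernels. By iterating the interior estimates in
\begin{equation}\label{boot}
\Delta P=\cN(P)+\sum\gi P_{\bar\nu}P^{-1}P_\mu
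\end{equation}
we see that a $C^2$ metric is smooth wherever $\cN(P)$ is.

We cover $\oOmega$ by open sets $U_1,\ldots,U_N$, each relatively compact in a chart over which $E$ is trivialized, and choose real $\chi_\alpha\in C_0^\infty(U_\alpha)$ with $\sum\chi_\alpha^2=1$ on $\oOmega$. A self adjoint operator function $Y$ defines, through the trivialization over $U_\alpha$, a form $Y^{(\alpha)}$.

Call a $C^2$ metric $h$ a {\sl subsolution} if $\cN(h)\ge0$ and a {\sl supersolution} if $\cN(h)\le0$. The curvature of the dual metric $h^*$ on $E^*$ is minus the transpose of the curvature of $h$. Thus duality interchanges the two notions; it also reverses inequalities between metrics. Put $A_\mu=P^{-1}P_\mu$ and $\nabla_\mu=\partial_\mu+A_\mu$. For a local holomorphic section $s$, direct differentiation gives
\begin{equation}\label{boch}
\partial_\mu h(s,s)=h(\nabla_\mu s,s),\qquad
\Delta h(s,s)=\cN(h)(s,s)+\sum\gi h(\nabla_\mu s,\nabla_\nu s).
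\end{equation}

Given a metric $k$ and $v\in E_x$, we say that a holomorphic $s$ is {\sl adapted} to $(k,v)$ if $s(x)=v$ and all $\nabla_\mu s$, formed with $k$, vanish at $x$. Such sections exist, and $k(s,s)$ is stationary at $x$. For a $C^2$ form $S$ define the form $\cL_kS$ by
\[
(\cL_kS)(v,v)=\Delta\big(S(s,s)\big)(x),\qquad s\text{ adapted to }(k,v).
\]
In a trivialization, with $A_\mu$ formed from $k$,
\[
\cL_kS=\sum\gi\big(S_{\mu\bar\nu}-A_\nu^*S_\mu-S_{\bar\nu}A_\mu+A_\nu^*SA_\mu\big),
\]
so $\cL_k$ is the linearization of $\cN$ at $k$. From \eqref{N} and \eqref{boch}, for metrics $h,k$ and real functions $u$,
\begin{equation}\label{rules}
\cL_kh\ge\cN(h),\qquad \cL_k(uk)=(\Delta u)k+u\,\cN(k),\qquad \cN(e^uk)=e^u\big((\Delta u)k+\cN(k)\big).
\end{equation}
In particular $\cL_kk=\cN(k)$, and $\cL_k(wk)\le-k$ when $k$ is a supersolution.

We will need one more inequality. Suppose $q$ is a subsolution, or a nonnegative form that is constant in a trivialization, and $s$ is holomorphic. Then $u=q(s,s)$ satisfies $\Delta u\ge0$ and $|\partial u|^2\le u\Delta u$, by \eqref{boch} or its analog for constant $q$. Hence for real $\chi$
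\begin{equation}\label{cut}
\Delta\big(\chi^2q(s,s)\big)\ge-\big(4|\partial\chi|^2+|\Delta\chi^2|\big)\,q(s,s).
\end{equation}

\begin{lem}\label{max}
Let $k$ be a supersolution on $\Omega$, $\lambda\ge0$, and $S$ a $C^2$ form with $\cL_kS\ge\lambda S$. Suppose that for each $\var>0$ we have $S\le\var k$ outside a compact subset of $\Omega$. Then $S\le0$.
\end{lem}

\begin{proof}
The function $m=\sup_vS(v,v)/k(v,v)$ is continuous on $\Omega$. If it is positive somewhere, then for small $\var>0$ the function $m-\var w$ has a positive maximum, at some $x\in\Omega$. Trivialize $E$ near $x$ and pass to the universal representation of $\cA$. This affects neither $m$ nor any inequality in $\cA$. But now every state is a vector state, so the supremum defining $m(x)$ is attained by some $v$. Let $s$ be adapted to $(k,v)$ and $\psi=S(s,s)/k(s,s)$. Then $\psi-\var w$ has a local maximum at $x$. On the other hand $k(s,s)$ is stationary at $x$, so
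\[
\Delta(\psi-\var w)(x)=\frac{\big(\cL_kS-m(x)\cN(k)\big)(v,v)}{k(v,v)}+\var\ge\var,
\]
a contradiction.
\end{proof}

The next statement is in the spirit of [Dn,L1].

\begin{cor}\label{comp}
(a) Let $h,k$ be metrics, continuous on $\oOmega$ and $C^2$ on $\Omega$, with $\cN(k)\le0$ and $\cN(k)\le\cN(h)$. If $h\le k$ on $\partial\Omega$, then $h\le k$.

(b) If $h,k$ are HYM, then $\delta(h,k)$ is subharmonic.
\end{cor}

\begin{proof}
(a) By \eqref{rules}, $\cL_k(h-k)\ge0$. (b) On a small ball let $u$ be the harmonic function that agrees with $\delta(h,k)$ on the boundary. The metrics $e^{\pm u}k$ are HYM, so (a) gives $e^{-u}k\le h\le e^uk$.
\end{proof}

\section{A gradient estimate}

The inequality in Theorem \ref{grad} is the case $\Theta=0$ of the following. Its optimality will be shown in Section 7.

\begin{prop}\label{bern}
Let $P$ be a smooth metric on a coordinate ball with center $a$ and radius $r\le1$. Suppose $\Id\le P\le M\Id$, $\Theta=\cN(P)\le0$, and $r^2\|\Theta\|+r^3\|\partial_l\Theta\|\le\theta$ for $l=1,\ldots,n$. Then, with $C$ as in Theorem \ref{grad},
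\[
r\big\|P^{-1/2}P_lP^{-1/2}\big\|(a)\le C\big(M^{1/2}-M^{-1/2}+\theta\big).
\]
\end{prop}

\begin{proof}
After shrinking the ball slightly and rescaling we can assume that $a=0$, $r=1$, and $P$ is smooth on the closed ball. Write $h$ for the metric given by $P$, and $|\sigma|^2=h(\sigma,\sigma)$. Put
\[
\nabla_{\bar\nu}=\partial_{\bar\nu},\qquad \Box=\sum\gi\nabla_\mu\nabla_{\bar\nu},\qquad K=P^{-1}\Theta=\sum\gi\partial_{\bar\nu}A_\mu,\qquad W=\sum_lA_l^*PA_l .
\]
Since $\nabla_{\bar\nu}\nabla_\mu-\nabla_\mu\nabla_{\bar\nu}=\partial_{\bar\nu}A_\mu$, any smooth section $\sigma$ satisfies
\begin{equation}\label{b1}
\Delta|\sigma|^2=e(\sigma)+2\re h(\Box\sigma,\sigma)+h(K\sigma,\sigma),
\end{equation}
where $e(\sigma)=\sum\gi\big(h(\nabla_\mu\sigma,\nabla_\nu\sigma)+h(\nabla_{\bar\nu}\sigma,\nabla_{\bar\mu}\sigma)\big)\ge0$.

Fix $v\in E_x$, let $s$ be adapted to $(h,v)$, and put $\sigma_l=A_ls$. Thus $\nabla_{\bar\nu}\sigma_l=(\partial_{\bar\nu}A_l)s$. Applying $\partial_{\bar\nu}$ to the identity $\partial_\mu A_l-\partial_lA_\mu+[A_\mu,A_l]=0$ gives
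\[
\partial_\mu\partial_{\bar\nu}A_l+[A_\mu,\partial_{\bar\nu}A_l]=\partial_l\partial_{\bar\nu}A_\mu+[A_l,\partial_{\bar\nu}A_\mu].
\]
At $x$ the left hand side maps $v$ to $\nabla_\mu\nabla_{\bar\nu}\sigma_l$. Also $\partial_lK+[A_l,K]=P^{-1}\partial_l\Theta-KA_l$. Contracting with $g$ we therefore find, at $x$,
\begin{equation}\label{b2}
\Box\sigma_l=P^{-1}(\partial_l\Theta)v-K\sigma_l-\sum(\partial_l\gi)\nabla_{\bar\nu}\sigma_\mu .
\end{equation}
We substitute this in \eqref{b1}. The terms with $K$ add up to $-\langle\Theta\sigma_l,\sigma_l\rangle\ge0$. As $P\ge\Id$, we have $|P^{-1}(\partial_l\Theta)v|\le\theta|v|$. So $u=W(s,s)=\sum|\sigma_l|^2$ and $e=\sum e(\sigma_l)$ satisfy, at $x$,
\[
\Delta u\ge e/2-Cu-C\theta^2|v|^2,\qquad |du|\le C(ue)^{1/2}.
\]
With $\eta=1-|z|^2$ it follows that $\Delta(\eta^2u)\ge-C_1u-C_1\theta^2|v|^2$ at $x$. In other words,
\[
\cL_h(\eta^2W)\ge-C_1W-C_1\theta^2P.
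\]
On the other hand, with some $c>0$ depending on the ellipticity of $\Delta$,
\[
\cL_h(\Id-P)=\sum\gi A_\nu^*A_\mu-\Theta\ge cW/M,\qquad \cL_h(-\eta P)=-(\Delta\eta)P-\eta\Theta\ge cP.
\]
If $C_2=C_1/c$, the form
\[
S=\eta^2W-C_2M(P-\Id)-C_2\theta^2\eta P
\]
thus satisfies $\cL_hS\ge0$, and it is $\le0$ on the unit sphere. By Lemma \ref{max}, $S\le0$. Since $M(P-\Id)\le(M-1)P$, we conclude
\begin{equation}\label{b3}
\eta^2\sum_lP_{\bar l}P^{-1}P_l=\eta^2W\le C_2(M-1+\theta^2)P.
\end{equation}

This proves the proposition if $M\ge2$ or $\theta\ge1$. Otherwise \eqref{b3} and \eqref{boot} give $\|\Delta P\|\le C(M-1+\theta)$ for $|z|\le1/2$. As $\|P-\Id\|\le M-1$, the linear interior estimate yields $\|P_l(0)\|\le C(M-1+\theta)$, which is what we need.
\end{proof}

\begin{cor}\label{conv}
If HYM metrics $h_j$, with $\delta(h_j,k_0)$ locally uniformly bounded, converge pointwise in the strong operator topology, then their limit is HYM (with values in the strong closure of $\cA$).
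\end{cor}

\begin{proof}
By Proposition \ref{bern} and \eqref{boot}, the derivatives of any fixed order of the local representatives $P_j$ are locally uniformly bounded. So the limit $P$ is smooth, and by interpolation $P_jv\to Pv$ locally uniformly with all derivatives, for each $v\in V$. Multiplication is strongly continuous on bounded sets, and $P_j^{-1}\to P^{-1}$ strongly. Hence the equation passes to the limit.
\end{proof}

\begin{lem}\label{bdry}
Let $\partial\Omega$ be smooth, $\gamma>0$ nonintegral, and $k^\pm$ two $C^\gamma$ metrics over $\oOmega$ that agree on $\partial\Omega$. Suppose a $C^2$ metric $h$ over $\Omega$ satisfies $k^-\le h\le k^+$, and $\Theta=\cN(h)\le0$ extends smoothly to $\oOmega$. Then $h$ is $C^\gamma$ on $\oOmega$, with norm bounded in terms of $k^\pm$ and of bounds on $\Theta$ and its derivatives.
\end{lem}

\begin{proof}
Work in a trivialization, and let $\beta=\min(\gamma,1)$. If $x$ is at a small distance $\rho$ from $\partial\Omega$, the inequalities $k^-\le h\le k^+$ give $\|P-P(x)\|\le C\rho^\beta$ on the ball of radius $\rho/2$ about $x$. After a constant change of trivialization, Proposition \ref{bern} applies on this ball with $M-1\le C\rho^\beta$ and $\theta\le C\rho^2$. Hence $\|dP(x)\|\le C\rho^{\beta-1}$. Away from $\partial\Omega$ the same proposition bounds $dP$. If $\gamma<1$, it follows that $P$ is $C^\gamma$. If $\gamma>1$, then $dP$ is bounded, and so is the right hand side of \eqref{boot}. The linear estimates then bound $P$ in $C^{\gamma'}$ for every nonintegral $\gamma'\le\gamma$ with $\gamma'<2$. Each further use of \eqref{boot} gains one derivative, until we reach $C^\gamma$.
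\end{proof}

\section{A Dirichlet problem}

When $\partial\Omega$ is smooth, let $\cS^\gamma$ be the real Banach space of $C^\gamma$ forms over $\oOmega$, and $\cS_0^\gamma$ the subspace of forms that vanish on $\partial\Omega$. We write $\|\ \|_0$ for the supremum norm.

\begin{lem}\label{lin}
If $\partial\Omega$ is smooth and $k\in\cS^{5/2}$ is a metric with $\cN(k)\le0$, then $\cL_k\colon\cS_0^{5/2}\to\cS^{1/2}$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\lambda\ge0$, $S\in\cS_0^{5/2}$ and $T=(\cL_k-\lambda)S$. If $-ak\le T\le ak$, then $(\cL_k-\lambda)(\pm S-awk)\ge0$, so $\pm S\le awk$ by Lemma \ref{max}. Locally $\cL_k$ differs from $\Delta$ by terms of order $\le1$. Schauder's estimates and interpolation therefore give $\|S\|_{5/2}\le C\|T\|_{1/2}$, uniformly for $\lambda$ in any bounded interval. By the linear continuity method [GT, Theorem 5.2] it suffices to show that $\cL_k-\lambda$ is onto for one $\lambda$.

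Given $T\in\cS^{1/2}$, represented over $U_\alpha$ by $T_\alpha$, solve
\[
(\Delta-\lambda)Y_\alpha=\chi_\alpha T_\alpha\ \text{ on }\Omega,\qquad Y_\alpha=0\ \text{ on }\partial\Omega,
\]
and put $RT=\sum\chi_\alpha Y_\alpha^{(\alpha)}\in\cS_0^{5/2}$. Then $(\cL_k-\lambda)RT-T$ is obtained from the $Y_\alpha$ by first order operators whose coefficients are $C^{1/2}$ and independent of $\lambda$. The scalar maximum principle gives $\lambda\|Y_\alpha\|_0\le C\|T\|_0$. Hence $\|\Delta Y_\alpha\|_0\le C\|T\|_0$, and so $\|Y_\alpha\|_{7/4}\le C\|T\|_0$, uniformly in $\lambda$. By interpolation $\|Y_\alpha\|_{3/2}\le o(1)\|T\|_0$ as $\lambda\to\infty$. Thus $(\cL_k-\lambda)R$ is invertible on $\cS^{1/2}$ when $\lambda$ is large.
\end{proof}

\begin{prop}\label{smooth}
Let $\partial\Omega$ be smooth, and $k$ a smooth metric over $\oOmega$ with $-ck\le\cN(k)\le ck$. There is a metric $h\in\cS^{5/2}$, HYM on $\Omega$, such that $\delta(h,k)\le cw$. In particular $h=k$ on $\partial\Omega$.
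\end{prop}

\begin{proof}
By \eqref{rules}, $k^-=e^{-cw}k$ is a subsolution and $k^+=e^{cw}k$ is a supersolution. Put $\Theta=\cN(k^+)\le0$. Let $I$ be the set of $t\in[0,1]$ for which there is a metric $h_t\in k+\cS_0^{5/2}$ with $\cN(h_t)=t\Theta$. Then $1\in I$, and $I$ is open by Lemma \ref{lin} and the implicit function theorem.

If $t\in I$, Corollary \ref{comp} gives $k^-\le h_t\le k^+$. By Lemma \ref{bdry} the $h_t$ form a bounded set in $\cS^{5/2}$. For $s,t\in I$ we have
\[
\cL_{h_t}(h_s-h_t)\ge(s-t)\Theta\ge-C|s-t|h_t,
\]
whence $h_s-h_t\le C|s-t|wh_t$ by Lemma \ref{max}. By symmetry $\|h_s-h_t\|_0\le C|s-t|$. So if $t_j\in I$ converge, interpolation shows that the $h_{t_j}$ converge in $C^2$, to a metric in $\cS^{5/2}$. Therefore $I$ is closed, $I=[0,1]$, and we can take $h=h_0$.
\end{proof}

In the next result $\partial\Omega$ is arbitrary, and the bundle need only be given over $\Omega$. For a similar exhaustion in finite rank see [NR].

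\begin{prop}\label{rough}
If $k$ is a smooth metric over $\Omega$ and $-ck\le\cN(k)\le ck$, there is an HYM metric $h$ over $\Omega$ with $\delta(h,k)\le cw$.
\end{prop}

\begin{proof}
Proposition \ref{smooth} provides HYM metrics $h_j$ over $\Omega_j$ with $\delta(h_j,k)\le cw_j\le cw$ and $h_j=k$ on $\partial\Omega_j$. If $i<j$, then $\delta(h_i,h_j)\le cw$ on $\partial\Omega_i$. By Corollary \ref{comp}, $\delta(h_i,h_j)\le c\cH_iw$ on $\Omega_i$. As $\cH_iw\to0$, the $h_j$ converge in norm, locally uniformly. The limit is $\cA$ valued, and it is HYM by Corollary \ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Using partitions of unity, choose smooth metrics $k_i$ on $E$ such that $\delta(k_i,f)\to0$ uniformly on $\partial\Omega$. Let $h_i$ correspond to $k_i$ by Proposition \ref{rough}. At a regular point $w\to0$, so $h_i$ attains the value of $k_i$ there. The function $\delta(h_i,h_j)$ is bounded and subharmonic, hence
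\[
\sup_\Omega\delta(h_i,h_j)\le\sup_{\partial\Omega}\delta(k_i,k_j).
\]
Thus the $h_i$ converge in norm, uniformly on $\Omega$, and their limit $h$ is as required. If $h'$ is another solution, $\delta(h,h')$ is a bounded subharmonic function that tends to $0$ at the regular points, and so vanishes.

If all boundary points are regular, $h$ extends $f$ continuously. If $\zeta$ is irregular, choose a real $\varphi\in C(\partial\Omega)$ such that $\cH\varphi$ does not tend to $\varphi(\zeta)$ at $\zeta$. By uniqueness the solution with data $e^\varphi f$ is $e^{\cH\varphi}h$. This metric and $h$ cannot both attain their prescribed values at $\zeta$.

Finally, let $n=1$ and $E$ be trivial. Then $A=P^{-1}\partial P$ is a holomorphic $\cA$ valued $1$--form. On the universal cover solve $dH=HA$, with $H=P^{1/2}$ at a base point. The solution is holomorphic and $\cA^\times$ valued, and $\partial(PH^{-1})=0$. Hence $H^{*-1}PH^{-1}$ is antiholomorphic and self adjoint, so it is the constant $\Id$. The pullback of $H$ by a deck transformation solves the same linear equation, and so equals $UH$ with a constant $U\in\cA^\times$. From $H^*U^*UH=P=H^*H$ we see that $U$ is unitary.
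\end{proof}

\section{Barriers}

In this section and the next we can and will take $\cA=\End V$, except where $\cA$ is mentioned.

\begin{lem}\label{barr}
Let $f$ be a bounded metric on $E|\partial\Omega$, and suppose that either

(a) $\partial\Omega$ is smooth and $f$ is $C^\gamma$, with $\gamma>0$ nonintegral; or

(b) $V$ is separable and $f$ is weakly Borel.

\noindent Then over $\Omega$ there are a subsolution $k^-$ and a supersolution $k^+$, both smooth and bounded, with the following property. In case (a) they extend to $C^\gamma$ metrics over $\oOmega$ that equal $f$ on $\partial\Omega$. In case (b) they converge strongly to $f$ in modes (I) and (II), and in mode (III) at the regular points where $f$ is strongly continuous.
\end{lem}

\begin{proof}
Let $F_\alpha$ represent $f$ over $U_\alpha$. Choose $\psi_\alpha\in C_0^\infty(U_\alpha)$ with $0\le\psi_\alpha\le1$ and $\psi_\alpha=1$ on the support of $\chi_\alpha$. Put
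\[
J_\alpha=\psi_\alpha F_\alpha^{-1}+(1-\psi_\alpha)\Id\ \text{ on }\partial\Omega,\qquad G_\alpha=\cH J_\alpha\ \text{ on }\Omega,
\]
the integral taken weakly. Each $G=G_\alpha$ is smooth and positive, $G$ and $G^{-1}$ are bounded, and $\Delta G=0$. Consequently
\[
\cN(G^{-1})=\sum\gi G^{-1}G_\mu G^{-1}G_{\bar\nu}G^{-1}\ge0 .
\]
The metric $q=\sum\chi_\alpha^2(G_\alpha^{-1})^{(\alpha)}$ is bounded. If we apply \eqref{cut} to each of its terms, with $s$ adapted to $q$, we get $\cN(q)\ge-cq$ for some $c$. So $k^-=e^{-cw}q$ is a subsolution.

In case (a) the functions $G_\alpha$ and $w$ are $C^\gamma$ on $\oOmega$, and $k^-$ is as claimed. In case (b), let $v,v'$ run through a countable dense subset of $V$. In each of the three modes the scalar theory gives
\[
\langle G_\alpha v,v'\rangle\to\langle J_\alpha(\zeta)v,v'\rangle,\qquad \|G_\alpha v\|^2\le\cH\big(\|J_\alpha v\|^2\big)\to\|J_\alpha(\zeta)v\|^2 .
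\]
Together these imply $G_\alpha\to J_\alpha(\zeta)$ strongly. As the inverses are bounded, they too converge strongly, and $k^-\to f(\zeta)$.

For $k^+$ we take the dual of the subsolution on $E^*$ constructed in this way from $f^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
All boundary points are regular, so $h$ is continuous on $\oOmega$. With $k^\pm$ from Lemma \ref{barr}(a), Corollary \ref{comp} gives $k^-\le h\le k^+$. Now apply Lemma \ref{bdry}.
\end{proof}

\section{Measurable boundary values}

In this section $V$ is separable. Strong convergence at the boundary carries no information on the boundary behavior of norms, so the subharmonicity of $\delta$ is no longer enough to compare metrics. Instead we will show that, for a fixed vector in a fixed fiber, all but finitely many directions in $V$ have a uniformly small influence.

\begin{lem}\label{comp2}
Let $h$ be a smooth subsolution with $h\le Ck_0$, and $k$ a smooth bounded supersolution over $\Omega$. If they have boundary values $f$, respectively $f'$, and $f\le f'$ almost everywhere, then $h\le k$.
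\end{lem}

\begin{proof}
For a smooth form $Y$ over $\Omega$, Lemma \ref{lin} provides a form $\Phi_jY$ over $\oOmega_j$ that satisfies $\cL_k\Phi_jY=0$ and agrees with $Y$ on $\partial\Omega_j$. By Lemma \ref{max} the linear map $\Phi_j$ preserves order. Moreover, if $\cL_kY\ge0$, then $Y\le\Phi_iY\le\Phi_jY$ on $\Omega_i$ for $i\le j$.

For a constant operator $T$ with $0\le T\le\Id$ put $q_T=\sum\chi_\alpha^2T^{(\alpha)}$. Fix orthogonal projections $T_m\searrow0$ with finite dimensional kernels, and a vector $v\in E_x$, $x\in\Omega$. We first claim that
\begin{equation}\label{tight}
\lim_{m\to\infty}\ \limsup_{j\to\infty}\ (\Phi_jq_{T_m})(v,v)=0 .
\end{equation}
By \eqref{cut}, $\cL_kq_T\ge-ck$, with $c$ independent of $T$. Hence $Y_T=q_T-cwk$ satisfies $\cL_kY_T\ge0$. The numbers $a_j=(\Phi_jY_{\Id})(v,v)$ thus increase. They have a finite limit $a$, because $Y_{\Id}\le C'k$ and $\cL_kk\le0$ imply $\Phi_jY_{\Id}\le C'k$. Now $q_T=Y_{\Id}-Y_{\Id-T}$, and $\Phi_jY_{\Id-T}$ also increases with $j$. So for $x\in\Omega_i$ and $j\ge i$
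\begin{equation}\label{tail}
(\Phi_jq_T)(v,v)\le(\Phi_iq_T)(v,v)+a-a_i .
\end{equation}
For fixed $i$ the forms $\Phi_iq_{T_m}\ge0$ decrease with $m$, and are bounded in $C^{5/2}$ on $\oOmega_i$. Their weak limit $\Psi$ is therefore $C^{5/2}$, and the derivatives of order $\le2$ converge weakly as well. Thus $\cL_k\Psi=0$ and $\Psi=0$ on $\partial\Omega_i$, whence $\Psi=0$. In \eqref{tail} take $T=T_m$, and let $j$, then $m$, then $i$ tend to infinity. This proves \eqref{tight}.

Next let $S=h-k$, so that $\cL_kS\ge0$. Let $b_0$ bound the norm of $S$ in the trivializations over $U_1,\ldots,U_N$, and put $b=4Nb_0$. For $T=T_m$ consider the bounded continuous function
\[
\sigma=\max\Big(0,\ \sup_{v'}\frac{(S-bq_T)(v',v')}{k(v',v')}\Big).
\]
We claim that $\sigma(Z_t)\to0$ along almost every path. Indeed, choose $\alpha$ so that $\chi_\alpha(Z_\tau)^2\ge1/N$. In the trivialization over $U_\alpha$ the operators $S(Z_t)$ converge strongly to some $S'\le0$. The difference $D=S(Z_t)-S'$ has norm $\le2b_0$, and
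\[
S(Z_t)\le D=TDT+D(\Id-T)+(\Id-T)DT\le2b_0T+2\|D(\Id-T)\|\Id .
\]
The last norm tends to $0$ since $\Id-T$ has finite rank, while $2b_0T\le bq_T$ near $Z_\tau$. This proves the claim. By bounded convergence, $\cH_j\sigma(x)=\bE_x\sigma(Z_{\tau_j})\to0$.

By \eqref{rules}, $\cL_k$ applied to $S-(\cH_j\sigma)k-b\Phi_jq_T$ is nonnegative on $\Omega_j$, and on $\partial\Omega_j$ this form is $\le0$. Lemma \ref{max} gives
\[
S(v,v)\le\cH_j\sigma(x)\,k(v,v)+b\,(\Phi_jq_{T_m})(v,v).
\]
Let $j\to\infty$ and then $m\to\infty$. By \eqref{tight}, $S(v,v)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
The distance $\delta$ is lower semicontinuous for strong convergence. So (ii) implies $\delta(f,k_0)\le\psi$ almost everywhere, hence (i).

For the converse, first assume that $f$ is bounded, and take $k^\pm$ from Lemma \ref{barr}(b). By Lemma \ref{comp2}, $k^-\le k^+$. Let $h^j$ be the HYM metric over $\Omega_j$ that equals $k^+$ on $\partial\Omega_j$. Corollary \ref{comp} shows that $k^-\le h^j\le k^+$, and then that $h^{j+1}\le h^j$. Thus the $h^j$ converge strongly to a metric $h$, which is HYM by Corollary \ref{conv}. Since
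\[
0\le h-k^-\le k^+-k^-,
\]
$h$ converges strongly to $f$ whenever $k^\pm$ both do. This gives existence and all the assertions about limits when $f$ is bounded. If $h'$ corresponds to another bounded $f'$, we can compare $h'$ with $e^{\pm\cH\delta(f,f')}h$ by Lemma \ref{comp2}, and obtain
\begin{equation}\label{contr}
\delta(h,h')\le\cH\delta(f,f').
\end{equation}

Now assume only (i). Let $f_m$ equal $f$ where $\delta(f,k_0)\le m$, and $k_0$ elsewhere. Let $h_m$ be the corresponding solution, and $\varphi_m=\delta(f,f_m)$. Then $\varphi_m\searrow0$ in $L^1(\partial\Omega)$, and at each point $\varphi_m=0$ for large $m$. By \eqref{contr}, $\delta(h_l,h_m)\le\cH\varphi_m$ for $l\ge m$. So the $h_m$ converge in norm, locally uniformly, to an HYM metric $h$, and
\[
\delta(h,h_m)\le\cH\varphi_m .
\]
In particular $\delta(h,k_0)\le\cH(\varphi_1+C)$. In modes (I) and (II), for almost every approach $y\to\zeta$ and for large $m$ we have $f_m(\zeta)=f(\zeta)$ and $\cH\varphi_m(y)\to0$, while $h_m(y)\to f_m(\zeta)$ strongly. Therefore $h(y)\to f(\zeta)$ strongly, and $\delta(h,k_0)(y)$ stays bounded.

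To prove uniqueness, let $h'$ be any metric as in (ii), with $\delta(h',k_0)\le\cH\psi$. For $l,m\in\mathbb N$ put $u=\cH\big(\varphi_m+\max(\psi-l,0)\big)$. The HYM metric $e^{-u}h'$ is $\le e^lk_0$, and its boundary values are $\le f_m$. By Lemma \ref{comp2}, $e^{-u}h'\le h_m$. Letting $l,m\to\infty$ we get $h'\le h$. The same argument on $E^*$ gives $h'\ge h$.

It remains to see that $h$ is $\cA$ valued. A unitary $U$ in the commutant of $\cA$ commutes with the transition functions, so it acts on $E$. It preserves $f$ and $k_0$, and hence, by uniqueness, $h$. By the bicommutant theorem the local representatives of $h$ lie in $\cA$.
\end{proof}

If we give up uniqueness, integrability can be replaced by an order condition, much as in the comparison theorem of [Do] for the disc.

\begin{thm}\label{order}
A weakly Borel metric $f$ on $E|\partial\Omega$ is the boundary value of an HYM metric $h$ if and only if there are a smooth subsolution $h_-$ and a smooth supersolution $h_+\ge h_-$ whose boundary values satisfy $f_-\le f\le f_+$ almost everywhere. In this case $h$ can be chosen between $h_-$ and $h_+$.
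\end{thm}

\begin{proof}
Necessity is clear, with $h_\pm=h$. For sufficiency fix a point of $\Omega$. For large $m$ let $D_m$ be the component containing it of the open set where both $\delta(h_\pm,k_0)<m$. The $D_m$ increase to $\Omega$, and almost every path stays in one of them for all $t<\tau$. Prescribe on $\partial D_m$ the data $h_\pm$ over $\Omega\cap\partial D_m$, and $f$ over the rest. Outside a set of harmonic measure zero for $D_m$ these data are bounded, because $f_-\le f\le f_+$. Theorem \ref{meas} gives bounded solutions $h_\pm^m$ over $D_m$, and repeated use of Lemma \ref{comp2} shows that on $D_m$
\[
h_-\le h_-^m\le h_-^{m+1}\le h_+^{m+1}\le h_+^m\le h_+ .
\]
By Corollary \ref{conv}, $h=\lim h_+^m$ is HYM. Along almost every path that stays in $D_m$ both $h^m_\pm$ converge to $f$. So does $h$, which lies between them.
\end{proof}

\section{Limits}

By Theorems \ref{main} and \ref{meas}, on a regular domain bounded data that are continuous in norm, or strongly continuous on a separable $V$, have an HYM extension that is continuous in the same sense. For the weak operator topology this is false, even on the disc.

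\begin{thm}\label{weak}
Let $\Omega$ be the disc, $V$ separable and infinite dimensional, and $\cA=\End V$. There is a bounded, weakly continuous metric $F$ on $\partial\Omega\times V$ that has no weakly continuous extension to $\oOmega$ which is a flat metric over $\Omega$.
\end{thm}

\begin{proof}
We replace the disc by the upper half plane in the Riemann sphere, and take $V=\bC\oplus L^2(0,1)$. Let $b(z)\in L^2(0,1)$ be the function $t\mapsto e^{izt}$, and put
\[
H(z)(c,\phi)=\big(c,\phi+c\,b(z)\big).
\]
This $H$ is entire, and $\|H\|,\|H^{-1}\|\le2$ when $\operatorname{Im}z\ge0$. For real $x$ we have $\|b(x)\|=1$, and $b(x)\to0$ weakly as $x\to\pm\infty$. Hence $F=H^*H$ on the real line, together with $F(\infty)=2\oplus\Id$, is a bounded weakly continuous metric.

Suppose $Q$ were an extension as in the statement. By the uniform boundedness principle $\|Q\|$ is bounded. For $v\in V$ the function $\langle QH^{-1}v,H^{-1}v\rangle$ is bounded, subharmonic by \eqref{boch}, and tends to $\|v\|^2$ at every finite real point. It is therefore $\le\|v\|^2$, that is, $Q\le H^*H$. With $v=(1,0)$ we obtain
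\[
\langle Q(iy)v,v\rangle\le1+\|b(iy)\|^2\to1\qquad\text{as }y\to\infty,
\]
whereas $\langle F(\infty)v,v\rangle=2$.
\end{proof}

Finally we show that the bound in Theorem \ref{grad} is optimal. Given $M>1$, consider on the unit ball of $\bC^n$ the flat metric $P=H^*H$, where
\[
H(z)=\begin{pmatrix}a&bz_1\\0&c\end{pmatrix},\qquad a=\Big(\frac{M+1}2\Big)^{1/2},\quad b=\frac{M-1}{(2M+2)^{1/2}},\quad c=\Big(\frac{2M}{M+1}\Big)^{1/2}.
\]
The determinant of $P$ is $M$ and its trace is at most $M+1$, so $\Id\le P\le M\Id$. At the origin
\[
\big\|P^{-1/2}P_1P^{-1/2}\big\|=\frac bc=\frac{M^{1/2}-M^{-1/2}}2 .
\]
Thus the right hand side in Theorem \ref{grad} can be improved at most by a constant factor. In particular it cannot be replaced by $C(\log M)/r$, the bound valid for line bundles.

\end{document}
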